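\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sS}{\mathsf{s}}

\begin{document}

\title{The topological vertex from translations in the conifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
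Ekholm, Longhi and Shende proved that the skein valued count of holomorphic curves in $\C^3$ ending on three toric Lagrangians is the topological vertex. We give a simpler proof, which uses no symplectic field theory. We view $\C^3$ as a chart of the resolved conifold and translate the Lagrangians. At each end of the translation, the count in degree one over $\PP^1$ is the count in $\C^3$ acted on by one sphere and three disks. The equality of the two ends is the skein valued mirror equation. A short eigenvector argument then identifies the count.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Aganagic, Klemm, Mari\~no and Vafa \cite{AKMV} attach to each triple of partitions a rational function of $q^{1/2}$, the topological vertex:
\begin{equation}\label{vertex}
\mathcal{C}_{\lambda_1,\lambda_2,\lambda_3}
= q^{\kappa(\lambda_2)/2+\kappa(\lambda_3)/2}\, s_{\lambda_2^t}(q^\rho)\sum_\eta s_{\lambda_3^t/\eta}(q^{\lambda_2+\rho})\, s_{\lambda_1/\eta}(q^{\lambda_2^t+\rho}).
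\end{equation}
Here $\rho=(-\frac12,-\frac32,\dots)$, and $\kappa(\lambda)=2\sum_{\square\in\lambda}c(\square)$, where the box $(i,j)$ has content $c=j-i$. Apart from this formula, we need only that the vertex is unchanged by cyclic permutations of its three arguments \cite{ORV}.

String theory predicts that \eqref{vertex} counts holomorphic curves in $\C^3$ with boundary on three Lagrangian solid tori. Versions of the prediction in relative Gromov--Witten theory were established in \cite{LLLZ,MOOP}. The version with Lagrangian boundary was proved by Ekholm, Longhi and Shende \cite{ELS}, who derived operator equations for the count from symplectic field theory (SFT) and solved them. The purpose of this article is to obtain their equations from deformation invariance alone, and to solve them more quickly. Theorems \ref{thm:alg} and \ref{thm:geom}, Proposition \ref{prop:AR} and Corollary \ref{cor:main} below contain the results of the same numbers in \cite{ELS}.

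We begin with the algebra. Put $z=q^{1/2}-q^{-1/2}$, and work over any field containing $\Q(q^{1/2},a_1,a_2,a_3)$. On the vector space with basis $\sW_\lambda$ indexed by partitions, define
\begin{gather*}
\su_n\sW_\lambda=\sum_{\mu=\lambda+\square}q^{nc(\square)}\sW_\mu,\qquad
\sd_n\sW_\lambda=\sum_{\mu=\lambda-\square}q^{nc(\square)}\sW_\mu,\\
\sS_\pm\sW_\lambda=\Bigl(z^{-1}+z\sum_{\square\in\lambda}q^{\pm c(\square)}\Bigr)\sW_\lambda .
\end{gather*}
The eigenvalues of $\sS_+$ and $\sS_-$ are $s_\square(q^{\lambda+\rho})$ and $s_\square(q^{\lambda^t+\rho})$. By a \emph{series} we mean a formal linear combination of the $\sW_{\lambda_1}\otimes\sW_{\lambda_2}\otimes\sW_{\lambda_3}$. Its \emph{one-leg part} consists of the terms with $\lambda_2=\lambda_3=\emptyset$. A superscript $(k)$, read modulo $3$, indicates the factor on which an operator acts. The six recursions of \cite{ELS} say that a series is annihilated by
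\[
\sR_k=\sS_+^{(k)}-\su_{-1}^{(k+1)}+\sd_0^{(k+2)},\qquad
\sR_k'=\sS_-^{(k+1)}-\su_{0}^{(k)}+\sd_1^{(k+2)},\qquad k=1,2,3.
\]

\begin{theorem}\label{thm:alg}
The series
\[
\sT=\sum(-1)^{|\lambda_1|+|\lambda_2|+|\lambda_3|}\,\mathcal{C}_{\lambda_1^t,\lambda_2^t,\lambda_3^t}\,\sW_{\lambda_1}\otimes\sW_{\lambda_2}\otimes\sW_{\lambda_3}
\]
is the only series with constant term $1$ annihilated by all $\sR_k$ and $\sR_k'$. It is also the only series with constant term $1$ which is annihilated by the three operators $a_{k+2}^2\sR_k'-\sR_k$ and whose one-leg part $\Psi$ satisfies
\begin{equation}\label{oneleg}
(\sS_+-z^{-1}+\su_0)\Psi=0.
\end{equation}
\end{theorem}

Because of the second assertion, we need not know in advance that the curve count is independent of the $a_k$.

We turn to the geometry. Let $w=z_1z_2z_3\colon\C^3\to\C$. Fix radii $r_k>0$ and distinct angles $\phi_k$. The three toric branes are the disjoint special Lagrangian solid tori
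\[
L_k=\bigl\{\,|z_k|^2-r_k^2=|z_{k+1}|^2=|z_{k+2}|^2,\quad w\in e^{i\phi_k}\R_{\ge0}\,\bigr\}.
\]
Let $\sZ$ be the skein valued count \cite{SoB,ghost,bare} of holomorphic curves in $\C^3$ with boundary on $L=L_1\sqcup L_2\sqcup L_3$, with the brane data of Section \ref{sec:branes}. It lies in a completed tensor product of the HOMFLYPT skein modules of the $L_k$, where $L_k$ has framing variable $a_k$.

The skein of a solid torus has a basis $\sW_{\lambda,\bar\mu}$ indexed by pairs of partitions, and closed braids lie in the span of the $\sW_\lambda:=\sW_{\lambda,\emptyset}$ \cite{HM,MS}. The skein of the boundary torus acts on it. We write $\sP_{i,j}$ for the simple closed curve of $i$ meridians and $j$ longitudes, and $\bigcirc=(a-a^{-1})/z$ for the unknot. The \emph{skein valued mirror} of \cite{ELS} consists of the three operators
\begin{align*}
\sA_k={}&a_k^{-1}\bigl(\bigcirc-\sP_{1,0}-a_ka_{k+2}^2\sP_{0,1}\bigr)^{(k)}
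+a_{k+1}\bigl(a_{k+2}^2\bigcirc+\sP_{-1,1}-a_{k+2}^2\sP_{-1,0}\bigr)^{(k+1)}\\
&+\bigl(a_{k+2}\bigcirc-\sP_{0,-1}+a_{k+2}\sP_{1,-1}\bigr)^{(k+2)}.
\end{align*}

\begin{proposition}\label{prop:AR}
On series, $\sA_k$ acts as $a_{k+2}^2\sR_k'-\sR_k$. In particular, a series with coefficients independent of the $a_j$ is annihilated by $\sA_k$ if and only if it is annihilated by $\sR_k$ and $\sR_k'$.
\end{proposition}

\begin{theorem}\label{thm:geom}
The count $\sZ$ is a series with constant term $1$, its one-leg part satisfies \eqref{oneleg}, and $\sA_k\cdot\sZ=0$ for $k=1,2,3$.
\end{theorem}

Together these three statements give:

\begin{corollary}\label{cor:main}
The count of holomorphic curves ending on the three toric branes is the topological vertex: $\sZ=\sT$. \qed
\end{corollary}

The main novelty is the proof of Theorem \ref{thm:geom}. In \cite{ELS}, the $\sA_k$ come from punctured curves in the symplectization of $S^5$. That argument requires SFT compactness and gluing, a Morse--Bott perturbation of the Reeb chords, flow trees, a choice of capping paths which cancels six holomorphic triangles, and a gluing analysis of a nodal annulus. None of these appears here. All our curves are compact, the maximum principle finds them, and $\sA_k$ is the difference between two evaluations of a single invariant. We use no result of \cite{ELS}, and we rely on the foundations \cite{SoB,ghost,bare} that define $\sZ$ only through the properties listed in Section \ref{sec:strategy}.

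Our disks are compact counterparts of the disks at infinity in \cite{ES,ELS}. The idea of fixing coefficients by testing an operator equation on the first terms of the count is taken from \cite{ES}. Symmetries of the vertex like the $\sR_k$ go back to the Ward identities of \cite{ADKMV}, and Do and Parker \cite{DP} derive such symmetries for relative Gromov--Witten invariants from tropical geometry. The SFT method has since been applied to toric strips \cite{HS}. Gupta and Longhi \cite{GL} give a combinatorial product formula for $\sT$, using the same Cauchy identities as we do in Lemma \ref{lem:exist}.

\section{Solving the recursion (proof of Theorem \ref{thm:alg})}

\begin{lemma}\label{lem:exist}
The operators $\sR_k$ and $\sR_k'$ annihilate $\sT$.
\end{lemma}

\begin{proof}
Identify $\sW_\lambda$ with the Schur function $s_\lambda$, so that $\su_0$ is multiplication by the power sum $p_1$ and $\sd_0=\partial/\partial p_1$. Fix $\lambda_2$ and set $\mathbf{x}=q^{\lambda_2+\rho}$, $\mathbf{y}=q^{\lambda_2^t+\rho}$. The Cauchy identities \cite[I.4, I.5]{Mac} give
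\[
G:=\sum_{\mu,\lambda,\eta}s_{\mu/\eta}(\mathbf{x})\,s_{\lambda/\eta}(\mathbf{y})\,\sW^{(1)}_\mu\sW^{(3)}_\lambda
=\exp\sum_{n\ge1}\frac{p_n(\mathbf{x})p_n^{(1)}+p_n(\mathbf{y})p_n^{(3)}+p_n^{(1)}p_n^{(3)}}{n}.
\]
Hence $\sd_0^{(3)}G=(p_1(\mathbf{y})+\su_0^{(1)})G$ and $\sd_0^{(1)}G=(p_1(\mathbf{x})+\su_0^{(3)})G$.

By \eqref{vertex}, the coefficient of $\sW^{(2)}_{\lambda_2}$ in $\sT$ is a scalar multiple of the image of $G$ under
\[
\sW^{(1)}_\mu\mapsto(-1)^{|\mu|}\sW^{(1)}_{\mu^t},\qquad \sW^{(3)}_\lambda\mapsto(-1)^{|\lambda|}q^{-\kappa(\lambda)/2}\sW^{(3)}_\lambda .
\]
The first map conjugates $(\su_0,\sd_0)$ to $(-\su_0,-\sd_0)$, and the second conjugates it to $(-\su_{-1},-\sd_1)$. So the two equations for $G$ become $\sR_1'\sT=0$ and $\sR_2\sT=0$. Cyclic symmetry gives the other four.
\end{proof}

\begin{lemma}\label{lem:unique}
A nonzero series $\delta$ annihilated by the three operators $\mathsf{B}_k=a_{k+2}^2\sR_k'-\sR_k$ has nonzero one-leg part.
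\end{lemma}

\begin{proof}
Write $\delta=\sum_\nu\delta_\nu\otimes\sW_\nu$, and let $n$ be the least size of a partition $\nu$ with $\delta_\nu\ne0$. We have $\mathsf{B}_3=M-\sS_+^{(3)}-a_2^2\su_0^{(3)}$, where $M$ acts on the first two factors. So for $|\nu|=n$,
\[
M\delta_\nu=s_\square(q^{\nu+\rho})\,\delta_\nu .
\]
These eigenvalues are distinct, since a partition is determined by its contents. The nonzero $\delta_\nu$ with $|\nu|=n$ are therefore linearly independent. The part of $\mathsf{B}_1\delta=0$ of degree $n-1$ in the third factor reads
\[
\sum_{|\nu|=n}\delta_\nu\otimes(a_3^2\sd_1-\sd_0)\sW_\nu=0.
\]
But $(a_3^2\sd_1-\sd_0)\sW_\nu\ne0$ unless $\nu=\emptyset$. Thus $n=0$, that is, $\delta_\emptyset\neq0$.

Neither $\mathsf{B}_2$ nor $\mathsf{B}_3$ lowers degree in the third factor. So they annihilate $\delta_\emptyset$ once $\sS_\pm^{(3)}$ is replaced by $z^{-1}$ and the $\su^{(3)}$ terms are dropped. Repeat the argument for $\delta_\emptyset$ in the second factor, with $(\mathsf{B}_2,\mathsf{B}_3)$ in place of $(\mathsf{B}_3,\mathsf{B}_1)$.
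\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Since $(\sd_0-\sd_1)\sW_\square=0$, the one-leg part of the equation $(\sR_1-\sR_1')\delta=0$ is \eqref{oneleg}. So every solution of the six equations, in particular $\sT$, satisfies the conditions of the second assertion. The operator $\sS_+-z^{-1}$ is diagonal, with nonzero eigenvalue on $\sW_\lambda$ for $\lambda\neq\emptyset$, so \eqref{oneleg} determines $\Psi$ from its constant term. The difference of two series satisfying those conditions thus has zero one-leg part, and vanishes by Lemma \ref{lem:unique}.
\end{proof}

\section{The skein operators in coordinates (proof of Proposition \ref{prop:AR})}

The action of the torus skein is computed in \cite{MS}. On $\sW_\lambda$ it is given by
\begin{equation}\label{MS}
\begin{aligned}
\sP_{1,0}&=\bigcirc+a(\sS_+-z^{-1}), &\qquad \sP_{-1,0}&=\bigcirc-a^{-1}(\sS_--z^{-1}),\\
\sP_{0,1}&=\su_0, & \sP_{-1,1}&=a^{-1}\su_{-1},\\
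\sP_{0,-1}\sW_\lambda&=\sd_0\sW_\lambda+\sW_{\lambda,\overline{\square}}, & \sP_{1,-1}\sW_\lambda&=a\,\sd_1\sW_\lambda+a^{-1}\sW_{\lambda,\overline{\square}}.
\end{aligned}
\end{equation}
The terms $\sW_{\lambda,\overline\square}$ cancel in $\sA_1$, and its three summands become
\[
z^{-1}-\sS_+^{(1)}-a_3^2\su_0^{(1)},\qquad
a_3^2(\sS_-^{(2)}-z^{-1})+\su_{-1}^{(2)},\qquad
(a_3^2-1)z^{-1}-\sd_0^{(3)}+a_3^2\sd_1^{(3)}.
\]
Their sum is $a_3^2\sR_1'-\sR_1$. The other two cases follow by rotating indices. \qed

\section{Operator equation from translation (proof of Theorem \ref{thm:geom})}

\subsection{General strategy}\label{sec:strategy}

Let $X$ be a symplectic Calabi--Yau 3-fold and $L=\bigsqcup L_j$ a Maslov zero Lagrangian. Each $L_j$ carries an orientation, a spin structure, a vector field, and a 4-chain $C_j$ with $\partial C_j=2L_j$. An embedded, transversely cut out, possibly disconnected curve $u$ has weight
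\[
\langle u\rangle=\pm z^{-\chi(u)}\prod_j a_j^{\ell_j(u)}\,[\partial u].
\]
Here $[\partial u]$ is the skein class of the boundary, and the linking number $\ell_j(u)$ is the intersection number with $C_j$ plus a boundary correction \cite[Section 2]{SoB}. The count in a homology class is the sum of the weights, with rational multiplicities, of those solutions to a generically perturbed Cauchy--Riemann equation that have no contracted components. We use the following properties of this construction \cite{SoB,ghost,bare}.

\begin{enumerate}
\item[(F1)] The count in a class is unchanged along a path of almost complex structures, or equivalently along a Hamiltonian isotopy of $L$, provided that the holomorphic curves in the class stay in a compact set.
\item[(F2)] The count depends only on a neighborhood of the unperturbed curves. Disjoint sets of curves can be perturbed separately, and their contributions multiply. A simply covered, embedded, transversely cut out curve contributes its weight.
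\item[(F3)] The perturbation can be taken small, and zero at all points mapping to a neighborhood of $L$ (see \cite[Theorem 1.1]{bare}).
\item[(F4)] For $u$ disjoint from $L_j$, the number $\ell_j(u)$ is an additive function of the class of $u$ in $H_2(X\setminus L_j,L\setminus L_j)$. When a closed surface moves across $L_j$, it changes by twice the intersection number of the swept 3-chain with $L_j$.
\end{enumerate}
The orientation convention for moduli spaces that makes (F1) hold is discussed in \cite{Parker}. We will not have to compute any sign from it.

We will complete $\C^3$ to a resolved conifold in which a line parallel to the $z_3$-axis closes up to a sphere. We then move the line from one side of the branes to the other and apply (F1). This gives $\sA_1$. Completing in the other two coordinate directions gives $\sA_2$ and $\sA_3$.

\subsection{The toric branes in the conifold}\label{sec:branes}

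On $L_k$ put $\varrho=|z_{k+1}|=|z_{k+2}|$. The core circle $\varrho=0$ bounds the holomorphic disk $D_k$ of radius $r_k$ in the $z_k$-axis. The other level sets of $\varrho$ are the tori $L_k\cap\{w=\mathrm{const}\}$. We record a loop on such a torus by its vector of winding numbers in $(\C^*)^3$, and take as meridian and longitude
\[
m_k=e_{k+1}-e_{k+2},\qquad l_k=e_k-e_{k+2}.
\]
Orient $L_k$ so that the meridian links the core positively. Since $m_k\wedge l_k$ does not depend on $k$, the three orientations are given by the same rule in terms of $\varrho$ and the arguments of the coordinates. Of the remaining brane data we ask only the following.
\begin{enumerate}
\item[(B1)] The weight of $D_k$ is $-z^{-1}\sW^{(k)}_\square$. In particular $\ell_j(D_k)=0$ for $j\ne k$.
\item[(B2)] The 4-chains avoid the axes at infinity: on them, $|z_j|\le \mathrm{const}\cdot(1+|z_{j+1}|+|z_{j+2}|)$ for each $j$.
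\end{enumerate}
The first condition is a normalization, and the second holds for generic chains that are conical at infinity. These conventions agree with those in \cite[Section 4.5]{ELS}.

For $p=(p_1,p_2)\in\C^2$, let $Y_p$ be obtained from $\C^3$ by gluing on a second chart $\C^3$ with coordinates
\[
t=1/z_3,\qquad x=z_3(z_1-p_1),\qquad y=z_3(z_2-p_2).
\]
Then $Y_p$ is the total space of $\mathcal{O}(-1)^{\oplus2}\to\PP^1$. Its zero section $S_p$ is the closure of the line $\{p\}\times\C$, and $E=\{t=0\}$ is the complement of the original $\C^3$. The form $dz_1\wedge dz_2\wedge dz_3$ extends without zeros. The map $(z_1,z_2,x,y)\colon Y_p\to\C^4$ is holomorphic and proper, and its only positive dimensional fiber is $S_p$. The branes and, by (B2), their 4-chains are closed in $Y_p$. Translation identifies $(Y_p,L)$ with $(Y_0,L-(p,0))$.

\begin{lemma}\label{lem:kahler}
Let $H=|z_3|^2-|z_1|^2-|z_2|^2$ and $A>0$. There is a K\"ahler form on $Y_0$ which equals the standard form $\omega_0$ on $\{H\le A\}\subset\C^3$.
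\end{lemma}

\begin{proof}
We use the description of $Y_0$ as a symplectic cut \cite{Lerman}. Write $\tau\cdot v=(z_1/\tau,z_2/\tau,\tau z_3)$ for $v=(z_1,z_2,z_3)$. Then $Y_0$ is the K\"ahler quotient $\{|z_0|^2+H=A+1\}/S^1$ of $\C\times\C^3$, via $(z_0,v)\mapsto z_0^{-1}\cdot v$. Away from $E$, the quotient form is the pushforward of $\omega_0$ under
\[
\Phi\colon\{H<A+1\}\to\C^3,\qquad \Phi(v)=f(H(v))\cdot v,\qquad f(H)=(A+1-H)^{-1/2}.
\]
Replace $f$ by a smooth nondecreasing function which is unchanged near $A+1$ and equals $1$ for $H\le A$. Then $\Phi$ is still an increasing bijection along each $\R_+$-orbit. Its differential is a stretch in the direction $\nabla H$, followed by a complex linear isomorphism. So $\Phi$ is a diffeomorphism, and it pulls the complex structure back to one compatible with $\omega_0$. Thus $\Phi_*\omega_0$ is K\"ahler, is standard on $\{H\le A\}$, and agrees with the quotient form near $E$.
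\end{proof}

For $p$ in a bounded set, $H$ is bounded above on the translates of $L$ and of the $D_k$. So for large $A$ the translates $L-(p,0)$ form a Hamiltonian isotopy of special Lagrangians in $Y_0$, and the geometry near the $D_k$ is that of $\C^3$. From now on we keep $L$ fixed and vary $Y_p$.

\subsection{Holomorphic curves}

Fix $R>r_1,r_2$. We move $p$ from $(R,0)$ to $(0,0)$ to $(0,R)$ along the coordinate axes. The two halves of the path are exchanged by swapping the indices $1$ and $2$, so we describe the half $p=(s,0)$, $0\le s\le R$. There $y=z_2z_3$, so $w=z_1y$ \emph{is holomorphic on all of} $Y_p$.

Put $s_1=r_1$ and $s_2=s_3=0$. For $s>s_k$, exactly one of the tori in $L_k$ has $|z_1|=s$. Let $c_k$ be the value of $w$ on it. The complex line $\{x=0,\ y=c_k/s\}$ has coordinate $t$, and $z_1=s$ along it. It meets $L$ in one circle, which lies on that torus and bounds a disk $\Delta_k(s)$ centered at $t=0$.

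\begin{lemma}\label{lem:curves}
Let $p=(s,0)$. Every nonconstant holomorphic map $u$ from a smooth connected compact curve to $(Y_p,L)$ has image in $S_p$, in some $D_k$, or in some $\Delta_k(s)$. These curves stay in a compact set for $0\le s\le R$, and for $s=R$ each is transversely cut out.
\end{lemma}

\begin{proof}
If $u$ has no boundary, then $z_1,z_2,x,y$ are constant on it and it lies in $S_p$. Otherwise the boundary values of $w\circ u$ lie on three rays. Every component of the complement of the rays is unbounded, so by the open mapping theorem $w\circ u$ is a constant $c$.

Suppose $c=0$. Then a boundary component lies in the core of some $L_k$, and by unique continuation $u$ lies in the closure of the $z_k$-axis. If $k=3$ and $s=0$, this closure is $S_p$. Otherwise it is the axis itself, and the maximum principle confines $u$ to $D_k$.

Suppose $c\neq0$. Then the whole boundary lies on one torus in one $L_k$. A nowhere vanishing holomorphic function whose modulus is constant on the boundary is constant. So $z_1$ is constant on $u$, and so is $y=c/z_1$. If $z_1\ne s$, then $u$ misses $E$, so $z_2$ vanishes nowhere and is constant as well, and $u$ is constant. Hence $z_1=s$. Then $x=0$ and $y=c_k/s$, and the maximum principle for $t$ confines $u$ to $\Delta_k(s)$.

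The functions $z_1,z_2,x,y$ are bounded on all these curves uniformly in $s$, which gives compactness.

The sphere is transversely cut out because its normal bundle is $\mathcal{O}(-1)^{\oplus 2}$. The disks have index zero, so it suffices to show that a holomorphic vector field $\xi$ along a disk, tangent to $L_k$ along the boundary, is tangent to the disk. For $D_k$ the boundary condition gives $z_k\xi_{k+2}=r_ke^{i\phi_k}\overline{\xi_{k+1}}$. The left side extends holomorphically with a zero at the center and the right side extends antiholomorphically, so both vanish. For $\Delta_k(s)$, the holomorphic function $dw(\xi)$ has boundary values in a real line, so it is constant. Then $d\varrho(\xi)$ is constant on the boundary, and hence so is $d|z_1|(\xi)=\operatorname{Re}dz_1(\xi)$. Therefore $dz_1(\xi)=t\,dx(\xi)$ is constant, and it vanishes at $t=0$. It follows in turn that $dx(\xi)$, $d\varrho(\xi)$, $dw(\xi)$ and $dy(\xi)$ are zero.
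\end{proof}

The same proof applies when only one brane $L_k$ is present. We write $\Psi_k$ for the count in $\C^3$ in that case.

\begin{lemma}\label{lem:leading}
The count $\sZ$ is a series. Its terms involving only the $k$-th factor form $\Psi_k$, and $\Psi_k=1-z^{-1}\sW_\square+\cdots$, where the omitted terms have $|\lambda|\ge2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:curves}, all curves in $\C^3$ lie in $D_1\cup D_2\cup D_3$. We claim that after perturbation their boundaries are closed braids. Let $h$ be the holomorphic inverse of $\zeta\mapsto \zeta(\zeta^2-r_k^2)$ near $\zeta=r_k$, and put $g=z_k/h(e^{-i\phi_k}w)$. This function is holomorphic near the core of $L_k$. It equals $z_k/|z_k|$ on $L_k$ and $z_k/r_k$ on $D_k$.

By (F3), a perturbed curve is holomorphic inside a small tubular neighborhood $V$ of the core. It is close to the disks, so $|g|<1$ where it crosses $\partial V$. No component lies inside $V$, since such a component would have zero area. By the maximum principle and the Hopf lemma, $\arg g=\arg z_k$ increases strictly along the boundary. This proves the claim, so $\sZ$ is a series.

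The terms involving only the $k$-th factor come from curves near $D_k$. The remaining assertions now follow from (F2), (F4) and (B1).
\end{proof}

Write $S,\Delta_k$ for the sphere and the disks at $p=(R,0)$, and $S',\Delta_k'$ for those at $p=(0,R)$. The boundary of $\Delta_k$ has class $e_2-e_3$ and that of $\Delta_k'$ has class $e_1-e_3$. In the bases $m_k,l_k$, the boundaries are therefore
\begin{equation}\label{boundaries}
\partial\Delta_k:\ \sP_{1,0}^{(1)},\ \sP_{-1,1}^{(2)},\ \sP_{0,-1}^{(3)};\qquad\qquad
\partial\Delta_k':\ \sP_{0,1}^{(1)},\ \sP_{-1,0}^{(2)},\ \sP_{1,-1}^{(3)}.
\end{equation}

\begin{proposition}\label{prop:key}
We have
\[
\Bigl(\langle S\rangle+\sum_k\langle\Delta_k\rangle\Bigr)\cdot\sZ=\Bigl(\langle S'\rangle+\sum_k\langle\Delta'_k\rangle\Bigr)\cdot\sZ .
\]
The analogous identity holds for each $\Psi_k$, with the other two branes and their disks omitted.
\end{proposition}

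\begin{proof}
Count curves in $(Y_p,L)$ which have intersection number one with $E$. By Lemma \ref{lem:curves} and (F1), this count is the same at $p=(R,0)$ and at $p=(0,R)$.

At $p=(R,0)$, each of $S,\Delta_1,\Delta_2,\Delta_3$ meets $E$ once, and the $D_k$ miss $E$. These four curves are pairwise disjoint, since $w$ takes different values on them. They are disjoint from the $D_k$, since $z_1=R$ on them. So a curve being counted consists of one of the four, simply covered, together with an arbitrary curve in $D_1\cup D_2\cup D_3$. The boundary of $\Delta_k$ lies on a torus enclosing the core, so adding it is the action of the torus skein. By (F2), the count is the left hand side. At $p=(0,R)$ it is the right hand side.
\end{proof}

\subsection{Linking numbers}

\begin{lemma}\label{lem:link}
There are integers $n_1,n_2,n_3$ and a sign $\epsilon$ such that $\epsilon(\ell_j-n_j)$ takes the following values. Nothing is claimed about the entries $*$.
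\[
\begin{array}{c|rrrr|rrrr}
 & S&\Delta_1&\Delta_2&\Delta_3& S'&\Delta_1'&\Delta_2'&\Delta_3'\\ \hline
j=1& -1& *& 1& 1& 1& *& 1& 1\\
j=2& -1& -1& *& -1& 1& -1& *& -1\\
j=3& -1& -1& -1& *& 1& 1& 1& *
\end{array}
\]
\end{lemma}

\begin{proof}
Every $Y_p$ maps to $\C^2\times\PP^1$ by contracting $E$ to the point $(p,\infty)$. By (B2) the 4-chains stay away from $\C^2\times\{\infty\}$. So we may compute all linking numbers in $\C^2\times\PP^1$, where $S_p=\{p\}\times\PP^1$.

Put $(\mu_1,\mu_2,\mu_3)=(r_1^2,-r_2^2,0)$. Projection to $\C^2$ takes $L_j$ into $\{|z_1|^2-|z_2|^2=\mu_j\}$. Away from the core it is a diffeomorphism onto the part of this hypersurface in $(\C^*)^2$. The straight segment from $(R,0)$ to $(0,R)$ crosses each of the three hypersurfaces once, transversely and in the same direction. The orientations of the $L_j$ follow a common rule, so the three crossings have the same sign. Each side of each hypersurface is connected, so (F4) gives
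\begin{equation}\label{spherelink}
\ell_j(S_p)=n_j+\epsilon\,\operatorname{sign}\bigl(\mu_j-|p_1|^2+|p_2|^2\bigr),
\end{equation}
with $\epsilon$ independent of $j$.

Now let $j\ne k$. We claim that $\ell_j(\Delta_k)=\ell_j(S_{(s,0)})$ for $s$ slightly greater than $s_k$. On all the disks $\Delta_k(s)$, the value of $w$ is in the open ray $e^{i\phi_k}\R_{>0}$. So they miss $L_j$, and $\ell_j(\Delta_k)=\ell_j(\Delta_k(s))$. Scale the coordinate $z_2$ on $\Delta_k(s)$ linearly to zero. The value of $w$ stays in the open ray until the last moment, when the disk lies in $S_{(s,0)}$, which misses $L$. So in the complement of $L_j$, the disk $\Delta_k(s)$ is homologous to $S_{(s,0)}+\Gamma$. Here $\Gamma$ is made of the cylinder swept by $\partial\Delta_k(s)$ and the complementary disk in $S_{(s,0)}$.

On $\Gamma$ we have $z_1=s$, and $|z_2|,|z_3|$ are at most their values on $\partial\Delta_k(s)$. So for $s$ close to $s_k$, the chain $\Gamma$ lies in a small convex neighborhood of $D_k$. There it is homologous, relative to $L_k$, to a multiple of $D_k$. Hence $\ell_j(\Gamma)=0$ by (B1), which proves the claim.

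The table now follows from \eqref{spherelink}. For small $\eta>0$, take $p=(r_1+\eta,0)$ for $\Delta_1$ and $p=(\eta,0)$ for $\Delta_2,\Delta_3$. Symmetrically, take $p=(0,r_2+\eta)$ for $\Delta_2'$ and $p=(0,\eta)$ for $\Delta_1',\Delta_3'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:geom}}

Put $b_j=a_j^\epsilon$, so that $\bigcirc^{(j)}=\epsilon(b_j-b_j^{-1})/z$. The spheres $S$ and $S'$ are both the zero section of the conifold, so they have the same sign. Divide all weights by this sign and by $z^{-1}\prod_j a_j^{n_j}$. The spheres then have weights $z^{-1}(b_1b_2b_3)^{-1}$ and $z^{-1}b_1b_2b_3$.

Write the weights of $\Delta_k$ and $\Delta_k'$ as $\epsilon\sQ_k$ and $-\epsilon\sQ_k'$, times the powers of $b_j$, $j\ne k$, given in Lemma \ref{lem:link}. Then $\sQ_k$ and $\sQ_k'$ are the curves \eqref{boundaries} multiplied by signed powers of $a_k$. These factors do not involve the other two branes, so we can find them from the one-brane case of Proposition \ref{prop:key}, which reads
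\begin{equation}\label{single}
(\bigcirc-\sQ_k-\sQ_k')\,(1-z^{-1}\sW_\square+\cdots)=0.
\end{equation}
Let $\beta,\beta'$ be the unknown factors in $\sQ_k,\sQ_k'$. By \eqref{MS}, the two lowest winding degrees of \eqref{single} give
\[
\begin{array}{lll}
k=1:&\quad \beta=1,&\quad a_1-\beta'=0,\\
k=2:&\quad \beta'=1,&\quad a_2^{-1}+a_2^{-1}\beta=0,\\
k=3:&\quad \beta+a_3^{-1}\beta'=0,&\quad a_3-a_3^{-1}+\beta+a_3\beta'=0.
\end{array}
\]
Therefore
\begin{align*}
\sQ_1&=\sP_{1,0}, &\sQ_2&=-\sP_{-1,1}, &\sQ_3&=a_3^{-1}\sP_{0,-1},\\
\sQ_1'&=a_1\sP_{0,1}, &\sQ_2'&=\sP_{-1,0}, &\sQ_3'&=-\sP_{1,-1}.
\end{align*}
For $k=1$, equation \eqref{single} is now \eqref{oneleg} multiplied by $-a_1$. With Lemma \ref{lem:leading}, this proves the first two assertions of the theorem.

Return to three branes. Subtract the left side of Proposition \ref{prop:key} from the right side and multiply by $\epsilon b_1^{-1}b_2b_3$. The spheres contribute
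\[
\epsilon\,(b_2^2b_3^2-b_1^{-2})/z=b_1^{-1}\bigcirc^{(1)}+\,b_2b_3^2\bigcirc^{(2)}+\,b_3\bigcirc^{(3)}.
\]
So $\sZ$ is annihilated by
\begin{equation}\label{Aeps}
b_1^{-1}\bigl(\bigcirc-\sQ_1-b_3^2\sQ_1'\bigr)^{(1)}
+b_2\bigl(b_3^2\bigcirc-\sQ_2-b_3^2\sQ_2'\bigr)^{(2)}
+b_3\bigl(\bigcirc-\sQ_3-\sQ_3'\bigr)^{(3)}.
\end{equation}
For $\epsilon=1$ this operator is exactly $\sA_1$.

It remains to see that $\epsilon=1$. Write the coefficient of $\sW^{(j)}_\square\sW_\square^{(k)}$ in $\sZ$ as $z^{-2}+N_{jk}$, so that $N_{jk}=N_{kj}$. Apply \eqref{Aeps} to $\sZ$, and take the coefficients of $\sW^{(1)}_\square$ and of $\sW_\square^{(2)}$. By \eqref{MS} and Lemma \ref{lem:leading}, they are
\[
(1-b_3^2)\,(a_1b_1^{-1}-\epsilon N_{13})\qquad\text{and}\qquad(1-b_3^2)\,(a_2^{-1}b_2-\epsilon N_{23}).
\]
Hence $N_{13}=\epsilon a_1^{1-\epsilon}$ and $N_{23}=\epsilon a_2^{\epsilon-1}$. Our whole argument applies equally after rotating the indices $1\to2\to3\to1$, with some sign $\epsilon'$. The second formula then reads $N_{31}=\epsilon'a_3^{\epsilon'-1}$. Comparing it with the first forces $\epsilon=1$.

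Thus $\sA_1\cdot\sZ=0$, and rotating the indices gives $\sA_2\cdot\sZ=\sA_3\cdot\sZ=0$. \qed

\end{document}
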